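# What Triple-Differences Designs Identify without Functional Form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Triple-differences designs adjust for unit-by-stratum, unit-by-period and stratum-by-period confounders by assuming that they enter the outcome additively. This paper drops that assumption. Untreated outcomes are an unknown measurable function of the three sets of effects, which may have any dimension and any cohort-specific distributions that overlap. I characterize exactly which counterfactuals are identified in large panels. Under staggered adoption, with a long baseline that reveals the persistent effects, the counterfactual distribution for a pair of cohorts is identified if and only if the two cohorts are connected by a chain of not-yet-treated pairs. This is the condition under which the additive imputation estimator is defined. For an arbitrary pattern of untreated and missing cells, a counterfactual is identified if and only if its row in the fixed-effects design matrix is an *integer* combination of untreated rows. The additive model requires only a real combination, and the two conditions can differ. With bounded outcomes, bounded density ratios and a common outcome function, identified means can be estimated uniformly consistently without any smoothness.

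## 1 Introduction

Triple-differences designs are used when treated and untreated units are expected to follow different trends. A state that adopts a policy may experience shocks of its own, and so may the industries or demographic groups that the policy covers (Gruber 1994; Olden and Møen 2022). For unit $s$, stratum $r$ and period $t$, researchers absorb these shocks with the model

$$
Y_{srt}(\infty)=\alpha_{sr}+\gamma_{st}+\delta_{rt}+\varepsilon_{srt}, \tag{1}
$$

where $Y_{srt}(\infty)$ is the untreated outcome. With exporters as units and importers as strata, (1) is the three-way gravity equation.

Strezhnev (2023) shows that adding a treatment indicator to (1) produces invalid comparisons when adoption is staggered and effects are heterogeneous. He recommends fitting (1) to untreated observations and imputing the rest, following Borusyak, Jaravel and Spiess (2024). Ortiz-Villavicencio and Sant'Anna (2025) and Hsieh (2026) develop other estimators that allow heterogeneous effects.

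All of these methods need the shocks to cancel on the scale chosen for the outcome. Suppose instead that $Y_{srt}(\infty)=\gamma_{st}\delta_{rt}$, with independent Gaussian shocks. Let the shocks have mean one for adopting states and for covered industries after adoption, and mean zero otherwise. The triple difference then equals one even if the policy does nothing. One would like to know whether the design identifies the effect in such cases, or whether additivity was supplying the identification.

This paper answers that question for a model in which the sum in (1) is replaced by an unknown function. The function need not be smooth, monotone or of low rank. There are three results.

1. **Staggered adoption (Theorem 3.1).** Join a cohort of units to a cohort of strata if their pairs can still be untreated at $t$. The counterfactual distribution for two cohorts at $t$ is identified exactly when a path connects them. The outcome function may change in every period, and no clean 2x2x2 comparison needs to exist.

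2. **Arbitrary designs (Theorem 3.2).** With any pattern of treated and missing cells, a counterfactual is identified exactly when the additive model can impute it with integer weights on untreated cells. Some unbalanced designs permit only fractional weights, and there the functional form is indispensable.

3. **Estimation (Theorem 3.3).** Under boundedness conditions, the same criterion determines when uniformly consistent estimators and shrinking confidence intervals exist.

The closest work concerns two-way panels. Athey and Imbens (2025) and Deaner, Hsiang and Zeleneev (2026) treat smooth nonparametric factor models by matching units with similar histories. Treating each pair $(s,r)$ as a unit does not bring the present problem under their results. Their period shocks are common to all units, while $\gamma_{st}$ and $\delta_{rt}$ vary across units and can drive adoption. Hoshino and Yanagi (2024) study dyadic treatments with confounders attached to single nodes rather than pairs. Bordino, Berrett and Klopp (2026) study low-rank arrays, but even the mean in (1) generally has high rank.

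Sensitivity to functional form is analyzed for difference-in-differences by Roth and Sant'Anna (2023). Akbari and Kiyavash (2024) give a nonlinear 2x2x2 method based on a scalar unobservable and monotonicity. Connectivity conditions for linear fixed effects go back at least to Abowd, Creecy and Kramarz (2002), and integer lattices appear in rank-one tensor completion (Kahle et al. 2017). To my knowledge, no earlier result characterizes identification with three sets of nonseparable pair effects.

Section 2 defines the model and estimands. Section 3 presents the results, Section 4 applies them to the gravity design, and Section 5 discusses their limits. Proofs are in the Appendix.

## 2 Defining the model and the estimand

Units belong to finitely many cohorts $a\in A$, strata to cohorts $b\in B$, and periods to eras $c\in C$. These labels are observed and held fixed. A *cell* is a triple $\sigma=(a,b,c)$. For identification, every cohort and era has infinitely many members.

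Let $G_{sr}$ be the adoption date and $Y_{srt}(g)$ the potential outcome under adoption at $g$. I maintain consistency and no anticipation, so the observed outcome equals $Y_{srt}(\infty)$ when $t<G_{sr}$. Treated outcomes are unrestricted.

**Assumption 1 (Three-way latent effects).** For an unknown real Borel function $f$,

$$
Y_{srt}(\infty)=f(u_s,v_r,w_t,\alpha_{sr},\gamma_{st},\delta_{rt},\varepsilon_{srt}),
$$

with all arguments in $[0,1]$. For $s\in a$, $r\in b$ and $t\in c$:

- The main effects $u_s,v_r,w_t$ have densities $p_a,p_b,p_c$. All main effects are independent.
- Given all main effects, the pair effects are independent. The effects $\alpha_{sr},\gamma_{st},\delta_{rt}$ have densities $p_{ab}(\cdot\mid u_s,v_r)$, $p_{ac}(\cdot\mid u_s,w_t)$ and $p_{bc}(\cdot\mid v_r,w_t)$.
- The errors $\varepsilon_{srt}$ are independent uniform variables, independent of all effects.

**Assumption 2 (Overlap).** All of these densities are strictly positive.

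The use of $[0,1]$ is a normalization. Suppose the effects take values in any standard Borel spaces, and the conditional laws of each kind of effect have the same null sets across cohorts and eras. Writing a reference law as the image of a uniform variable gives the form above. Discrete and infinite-dimensional effects are therefore included.

Selection enters through the densities. Adopting states may draw their shocks from one distribution after adoption and from another before it, and both may differ from those of other states.

Write $F(u,v,w,\alpha,\gamma,\delta)$ for the law of the outcome given the six effects. In a *cell design*, the researcher sees the untreated outcomes in a set $\Omega$ of cells. The other cells are treated or missing.

**Definition 1 (Identified cell).** A cell $\sigma^*$ is identified if any two models that give the same law to the untreated outcomes in $\Omega$ also give the same law to those in $\Omega\cup\{\sigma^*\}$.

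Staggered adoption calls for a version that targets a single period and lets adoption vary within cohorts.

**Assumption 3 (Long baseline).** There is an era $o$ in which no pair is treated and Assumptions 1 and 2 hold. In the study period $t$,

$$
Y_{srt}(\infty)=f_t(u_s,v_r,\alpha_{sr},\gamma_{st},\delta_{rt},\varepsilon_{srt}),
\qquad
G_{sr}=h_{ab}(u_s,v_r,\alpha_{sr},\gamma_{st},\delta_{rt},\nu_{sr}),
$$

for unknown Borel functions $f_t$ and $h_{ab}$. Given all baseline variables, the shocks $\gamma_{st}$ and $\delta_{rt}$ are independent, with positive densities $p_{at}(\cdot\mid u_s)$ and $p_{bt}(\cdot\mid v_r)$. The $\varepsilon_{srt}$ and $\nu_{sr}$ are independent uniform variables, independent of all the other variables above.

Dependence between different study periods is unrestricted. Because $f_t$ may differ from $f$, something must link period $t$ to the baseline. Let $F_t$ be the law of $Y_{srt}(\infty)$ given the five effects in $f_t$. Define the *baseline profile* $\Pi(u,v,\alpha)$ as the function $(w,\gamma,\delta)\mapsto F(u,v,w,\alpha,\gamma,\delta)$, taken modulo null sets. Profiles form a Polish space under convergence in measure.

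**Assumption 4 (Baseline relevance).** Almost everywhere, $F_t(u,v,\alpha,\gamma,\delta)$ is a Borel function of $(u,v,\gamma,\delta,\Pi(u,v,\alpha))$.

This says that a feature of $\alpha_{sr}$ that never matters in the baseline does not begin to matter at $t$. It holds automatically, for almost every $w$, when $f_t$ is $f$ evaluated at $w_t=w$. To see this, evaluate the profile at $(w,\gamma,\delta)$ and apply Fubini's theorem.

**Definition 2 (Comparison graph).** A comparison graph $\Gamma_t$ is a bipartite graph on $A\cup B$ such that, for every edge $ab$,

$$
\Pr(G_{sr}>t\mid u_s,v_r,\alpha_{sr},\gamma_{st},\delta_{rt})>0\quad\text{almost surely, for } s\in a,\ r\in b.
$$

Under a *cohort schedule*, where $G_{sr}=G_{ab}$ is fixed, take the edges to be the pairs with $G_{ab}>t$.

The estimand is a version of the group-time effect of Callaway and Sant'Anna (2021) and Strezhnev (2023). When the means exist and $g\le t$ has positive probability, it is

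$$
\mathrm{ATT}_{ab}(g,t)=\mathbb E\big[Y_{srt}(g)-Y_{srt}(\infty)\mid G_{sr}=g\big],\qquad s\in a,\ r\in b .
$$

## 3 Characterizing identification

### 3.1 Staggered adoption

**Theorem 3.1 (Identification under staggered adoption).** *Suppose Assumptions 3 and 4 hold, and let $\Gamma_t$ be a comparison graph.*

*(i) Suppose $a^*$ and $b^*$ are connected in $\Gamma_t$. Then, for $s\in a^*$ and $r\in b^*$, the joint law of $(Y_{srt}(\infty),G_{sr})$ is determined by the joint law of the baseline outcomes, the adoption dates and the observed untreated outcomes at $t$. In particular, every $\mathrm{ATT}_{a^*b^*}(g,t)$ is identified.*

*(ii) Under a cohort schedule in which $a^*$ and $b^*$ are not connected, $\mathrm{ATT}_{a^*b^*}(G_{a^*b^*},t)$ is not identified. This remains true if outcomes are binary and the same function generates every period.*

*(iii) Under a cohort schedule, the additive model (1) identifies the counterfactual mean if and only if $a^*$ and $b^*$ are connected.*

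Thus the nonparametric model identifies every effect that the additive model does. It also identifies the counterfactual distribution, and hence quantile effects and effects on every transformation of the outcome. The additive *estimator* can still be inconsistent, as the example in Section 1 shows.

The theorem reaches beyond clean 2x2x2 comparisons. Take three cohorts of each kind, and let the untreated pairs at $t$ be $(1,2),(2,2),(2,3),(3,3),(3,1)$. No 2x2x2 comparison containing the treated pair $(1,1)$ has its other seven cells untreated. The five pairs form a path, so the effect for $(1,1)$ is identified.

The idea of the proof is that two observationally equivalent models differ by a relabeling of the latent effects, with a separate relabeling for each pair of cohorts. Relabelings can be composed and inverted much as fixed effects are added and subtracted. Along a path, the intermediate cohorts cancel. What remains is a relabeling of $\alpha_{sr}$ that leaves the baseline unchanged, and by Assumption 4 it leaves period $t$ unchanged too.

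### 3.2 Arbitrary cell designs

Unbalanced panels may have no complete baseline, a case that Strezhnev (2023) leaves open. For a cell $\sigma=(a,b,c)$, let

$$
X_\sigma=\mathbf e_{ab}+\mathbf e_{ac}+\mathbf e_{bc}
$$

be its row in the design matrix of (1), where the $\mathbf e$'s are coordinate vectors. The additive model identifies the mean in $\sigma^*$ exactly when $X_{\sigma^*}$ lies in the real span of $\{X_\sigma:\sigma\in\Omega\}$.

**Theorem 3.2 (Identification in arbitrary designs).** *Under Assumptions 1 and 2, a cell $\sigma^*$ is identified if and only if*

$$
X_{\sigma^*}\ \text{is an integer linear combination of}\ \{X_\sigma:\sigma\in\Omega\}. \tag{2}
$$

*If (2) fails, then for every $\kappa>1$ there are two models with binary outcomes and all densities in $[1/\kappa,\kappa]$ that agree on $\Omega$ and have different means in $\sigma^*$.*

Condition (2) involves only the design, and it can be checked in polynomial time using the Hermite normal form. Its sufficiency is the difficult part, because relabelings do not commute and an additive cancellation need not survive for them. Lemma A.3 shows that with three sets of effects the noncommuting part can always be removed.

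The integer requirement matters. Consider three cohorts of each kind and three eras. The tables below have rows $a$ and columns $b$, with one table for each era:

$$
\begin{pmatrix}2&-1&-1\\-1&1&0\\-1&0&1\end{pmatrix},\qquad
\begin{pmatrix}-1&1&0\\0&0&0\\1&-1&0\end{pmatrix},\qquad
\begin{pmatrix}-1&0&1\\1&-1&0\\0&1&-1\end{pmatrix}.
$$

Let $\sigma^*=(1,1,1)$, and let $\Omega$ be the sixteen other cells with nonzero entries. The entries sum to zero along every line in each of the three directions, so they give a linear relation among the rows $X_\sigma$.

Up to scale, this is the only relation on these cells. The nonzero positions in the second and third tables each form a single cycle, which fixes each of those tables up to a multiple. Position $(3,2)$ forces the two multiples to agree, and the first table is then determined. The additive model therefore imputes $\sigma^*$ with unique weights $\pm\tfrac12$. By Theorem 3.2, this cell is not identified without the functional form.

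### 3.3 Estimation

Fix $\kappa>1$. Let $\mathcal M_\kappa$ contain all models satisfying Assumption 1 with outcomes in $[0,1]$ and densities in $[1/\kappa,\kappa]$. Let $\mu(M)$ be the untreated mean in $\sigma^*$ under model $M$. Suppose the sample has $n$ members of each cohort and era.

List all monomials in the outcomes from $\Omega$. Let $m_j(M)$ be the expectation of the $j$th monomial, and let $q_j$ be the largest number of members it uses from one cohort or era. Let $\hat m_j$ average it over $\lfloor n/q_j\rfloor$ disjoint sets of members, with $\hat m_j=0$ if $n<q_j$. Define

$$
d(m,m')=\sum_{j\ge1}2^{-j}q_j^{-1/2}\,|m_j-m_j'|.
$$

Set $\hat\mu=\mu(\hat M)$, where $\hat M$ minimizes $d(\hat m,m(M))$ over $\mathcal M_\kappa$ to within $n^{-1/2}$. For $\beta\in(0,1)$, let $\mathcal I_n$ be the smallest closed interval containing

$$
\{\mu(M):M\in\mathcal M_\kappa,\ d(\hat m,m(M))\le 1/(\beta\sqrt n)\}.
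$$

**Theorem 3.3 (Uniform estimation).** *For every design, every $n$ and every $M\in\mathcal M_\kappa$, the interval $\mathcal I_n$ covers $\mu(M)$ with probability at least $1-\beta$. If (2) holds, then*

$$
\sup_{M\in\mathcal M_\kappa}\mathbb E_M|\hat\mu-\mu(M)|\to0,
$$

*and the length of $\mathcal I_n$ is bounded by a nonrandom sequence tending to zero. If (2) fails, no estimator is consistent throughout $\mathcal M_\kappa$.*

*The same conclusions hold for a single study period $t$ under a cohort schedule, with connectivity in place of (2). In that case, treat $t$ as the only observed member of its era. Restrict $\mathcal M_\kappa$ to models in which $w$ enters neither $f$ nor the densities, and let all copies of a monomial share period $t$.*

Subtracting $\hat\mu$ from the average treated outcome estimates the ATT whenever that average is consistent.

## 4 Application: The gravity design for the WTO

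Strezhnev (2023) applies the imputation estimator to the GATT/WTO data of Goldstein, Rivers and Tomz (2007). His discussion raises two questions of functional form: whether to model trade in logs or in levels, and how to handle zero flows. This section describes what the theorems imply for that design. It does not re-estimate the effects.

Group exporters and importers by accession date. To keep the two index sets separate, split each accession cohort into countries used as exporters and countries used as importers. A pair is treated once both countries have joined, so $G_{ab}=\max(g_a,g_b)$, where $g_a$ and $g_b$ are the accession dates.

Once two cohorts $a^*$ and $b^*$ have joined, none of their pairs is untreated. There is no untreated pair of members to use as a match. However, if an exporter cohort $a_0$ and an importer cohort $b_0$ remain outside, then $a^*,b_0,a_0,b^*$ is a path in $\Gamma_t$. If either side has no outside cohort, no path exists.

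Under Assumptions 3 and 4, the counterfactual distribution of trade is therefore identified exactly while nonmembers remain on both sides. The proof uses baseline outcomes only for the target pair and the pairs on one path, so founding members can be paired with later entrants.

The identified distribution includes the probability of zero trade. Identification requires no choice between logs and levels, and it allows exporter shocks, importer shocks and bilateral frictions to interact in any way. It does not protect against anticipation, which Strezhnev's placebo estimates suggest is present. If membership itself changes the exporter-year and importer-year effects, the estimand holds those effects fixed and is a partial effect.

## 5 Discussion

Under staggered adoption, the graph that determines whether additive imputation is possible also determines what can be learned without additivity. In general cell designs, the dividing line is whether the imputation can be written with integer weights. Researchers can check both conditions before looking at outcomes.

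Dropping additivity has a price. Model (1) can be used with two periods, few units and shocks that do not overlap. The results here need large cohorts, a long baseline or long eras, overlap, and conditional independence of the pair effects. Neither set of assumptions contains the other.

Two questions remain open. First, Theorem 3.3 rests on compactness, so it gives neither a convergence rate nor an efficient algorithm. Second, Lemma A.3 uses a commutation property specific to three factors, and I do not know whether an integer criterion governs designs with four or more dimensions.

## References

Abowd, J., R. Creecy and F. Kramarz (2002). Computing person and firm effects using linked longitudinal employer-employee data. U.S. Census Bureau technical paper.

Akbari, S. and N. Kiyavash (2024). Non-linear triple changes estimator for targeted policies. arXiv:2402.12583.

Athey, S. and G. Imbens (2025). Identification of average treatment effects in nonparametric panel models. arXiv:2503.19873.

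Austin, T. (2008). On exchangeable random variables and the statistics of large graphs and hypergraphs. *Probability Surveys* 5.

Bordino, A., T. Berrett and O. Klopp (2026). Estimation of linear functionals in multilayer panels under staggered adoption. arXiv:2607.06330.

Borusyak, K., X. Jaravel and J. Spiess (2024). Revisiting event-study designs: Robust and efficient estimation. *Review of Economic Studies* 91.

Bridson, M. and C. Miller (2009). Structure and finiteness properties of subdirect products of groups. *Proceedings of the London Mathematical Society* 98.

Callaway, B. and P. Sant'Anna (2021). Difference-in-differences with multiple time periods. *Journal of Econometrics* 225.

Deaner, B., C.-W. Hsiang and A. Zeleneev (2026). Simple specification-free causal inference in large panels. arXiv:2503.20769.

Goldstein, J., D. Rivers and M. Tomz (2007). Institutions in international relations: Understanding the effects of the GATT and the WTO on world trade. *International Organization* 61.

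Gruber, J. (1994). The incidence of mandated maternity benefits. *American Economic Review* 84.

Hoshino, T. and T. Yanagi (2024). Estimating dyadic treatment effects with unknown confounders. arXiv:2405.16547.

Hsieh, M. H. (2026). Stacked triple differences. arXiv:2604.22982.

Kahle, T., K. Kubjas, M. Kummer and Z. Rosen (2017). The geometry of rank-one tensor completion. *SIAM Journal on Applied Algebra and Geometry* 1.

Kallenberg, O. (2005). *Probabilistic Symmetries and Invariance Principles.* Springer.

Neuen, D. and P. Schweitzer (2016). Subgroups of 3-factor direct products. arXiv:1607.03444.

Olden, A. and J. Møen (2022). The triple difference estimator. *Econometrics Journal* 25.

Ortiz-Villavicencio, M. and P. Sant'Anna (2025). Better understanding triple differences estimators. arXiv:2505.09942.

Roth, J. and P. Sant'Anna (2023). When is parallel trends sensitive to functional form? *Econometrica* 91.

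Strezhnev, A. (2023). Decomposing triple-differences regression under staggered adoption. arXiv:2307.02735.

## Appendix A: Proofs

Equalities between random variables or measurable maps hold up to null sets. I use the following form of the Aldous–Hoover theorem (Kallenberg 2005, Corollary 7.23).

> Let $\mathcal V$ be finite. Let $(W_i)_{i\in\mathbb N^{\mathcal V}}$ take values in a standard Borel space and have a law invariant under separate finite permutations of each index. Then, on an extended probability space, $W_i=\Psi((\zeta_{I,i_I})_{I\subseteq\mathcal V})$ for a Borel function $\Psi$ and independent uniform variables $\zeta_{I,i_I}$, including a global variable $\zeta_\varnothing$.

### A.1 Coupling two observationally equivalent models

Let $\mathcal V$ be the set of cohorts and eras. By conditional quantile transforms, a model is generated by independent uniform variables $\eta_{I,i}$. Here $I\subseteq\mathcal V$ has one, two or three elements, and $i\in\mathbb N^I$ selects members. These variables generate the main effects, pair effects and errors, respectively. They may also be uniform on a cube. Tildes denote a second model.

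The first lemma is a version of the equivalence theorem of Hoover and Kallenberg (Kallenberg 2005, Chapter 7). I include a proof for the form needed here.

**Lemma A.1.** *Suppose two models give the same law to the observed data. They can be constructed from one family of independent uniform variables $\zeta_{I,i}$, $I\ne\varnothing$, so that:*

1. *$\eta_{I,i}$ and $\tilde\eta_{I,i}$ are Borel functions of $(\zeta_{I',i_{I'}})_{I'\subseteq I}$, and these functions do not depend on $i$;*
2. *each of $\eta_{I,i}$ and $\tilde\eta_{I,i}$ is uniform conditional on $(\zeta_{I',i_{I'}})_{I'\subsetneq I}$;*
3. *the observed data in the two models are equal.*

*Proof.* Draw the observed data. Then draw $\eta$ and $\tilde\eta$ independently from their conditional laws given those data. The joint law is invariant under finite permutations within each cohort and era. Apply the Aldous–Hoover theorem to $W_i=(\eta_{I,i_I},\tilde\eta_{I,i_I})_I$.

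Take two indices that agree exactly on $I$. Their $I$-components are equal. They are also conditionally independent and identically distributed given $(\zeta_{I',i_{I'}})_{I'\subseteq I}$. Hence they are functions of those variables, which for now include $\zeta_\varnothing$.

For property 2, let $k=|I|$, and let $|\phi|\le1$ have mean zero under the uniform law. For each $j\in I$, let $\psi_j$ be a function bounded by one of the variables indexed by subsets of $I\setminus\{j\}$. The expectation of $\phi(\eta_{I,i})\prod_j\psi_j$ does not depend on $i$. Averaging over $i\in\{1,\dots,n\}^I$ and using multilinearity bounds its absolute value by

$$
\mathbb E\max_{\chi}\Big|\,n^{-k}\sum_i\phi(\eta_{I,i})\prod_{j\in I}\chi_j(i_{I\setminus\{j\}})\Big|.
$$

The maximum is over $2^{kn^{k-1}}$ choices of sign arrays $\chi_j$. The $n^k$ variables $\phi(\eta_{I,i})$ are independent, bounded and centered. Hoeffding's inequality and a union bound show that the display is $O(n^{-1/2})$, so the expectation is zero.

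By a monotone class argument, $\eta_{I,i}$ is independent of all the variables indexed by proper subsets of $I$. The same holds for $\tilde\eta_{I,i}$. Finally, fix $\zeta_\varnothing$ at a value for which properties 2 and 3 hold. Property 2 implies, by induction on $|I|$, that each of $\eta$ and $\tilde\eta$ is still an independent uniform family. ∎

Write $x,y,z$ for the $\zeta$ variables of a unit, a stratum and a period. Write $\xi_1,\xi_2,\xi_3$ for those of their three pairs. Append an independent uniform coordinate to each, so that each is uniform on $J=[0,1]^2$.

An *automorphism* of $J$ is a Borel bijection, modulo null sets, that preserves null sets in both directions. Let $\mathcal G$ be the group of maps of $J^3$, with Borel inverses, of the form

$$
(x,y,\xi)\mapsto(\varphi(x),\psi(y),\chi(x,y,\xi)),
$$

where $\varphi$, $\psi$ and almost every $\chi(x,y,\cdot)$ are automorphisms. Call $\varphi$ and $\psi$ the *node maps*.

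Let $\mathcal T\le\mathcal G^3$ be the subgroup of triples whose node maps have the form $(\varphi,\psi)$, $(\varphi,\omega)$, $(\psi,\omega)$. It acts on $(x,y,z,\xi_1,\xi_2,\xi_3)\in J^6$ in the natural way and preserves null sets. Regard $F$ as a function on $J^6$ that reads the first coordinate of each argument. Then

$$
H=\{h\in\mathcal T:F\circ h=F\}
$$

is a subgroup of $\mathcal G^3$.

**Lemma A.2.** *For each cohort $a$ there is an automorphism $\theta_a$ such that the first coordinate of $\theta_a(x)$ is the main effect $u$. For each pair $ab$ there is $\theta_{ab}\in\mathcal G$, with node maps $\theta_a,\theta_b$, whose third component has first coordinate $\alpha$. The same holds for the other cohorts, eras and pairs, and for the second model.*

*Proof.* Given $(x,y,\alpha)$, the variable $\xi_1$ has an atomless law because its appended coordinate is uniform. Identify $J$ with a Borel subset of the line. Let $U$ be the conditional distribution function of $\xi_1$, evaluated at $\xi_1$.

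Then $U$ is uniform and independent of $(x,y,\alpha)$. The conditional quantile function recovers $\xi_1$ from $(x,y,\alpha,U)$. Thus $\xi_1\mapsto(\alpha,U)$ is invertible modulo null sets, and both directions are jointly measurable in $(x,y)$. By Lemma A.1, its image has density $p_{ab}(\alpha\mid u,v)$. This density is positive, so the map is an automorphism for almost every $(x,y)$. The argument for main effects is the same without the conditioning on $(x,y)$. ∎

Put $\theta_\sigma=(\theta_{ab},\theta_{ac},\theta_{bc})\in\mathcal T$. By Lemma A.1, the law of an untreated outcome in $\sigma$, given $(x,y,z,\xi_1,\xi_2,\xi_3)$, is $F\circ\theta_\sigma$.

For each pair $e$, define the relabeling $\lambda_e=\tilde\theta_e\theta_e^{-1}$, and write $\lambda_\sigma=(\lambda_{ab},\lambda_{ac},\lambda_{bc})$. Outcomes coincide in observed cells, so

$$
F\circ\theta_\sigma=\tilde F\circ\tilde\theta_\sigma,
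\quad\text{equivalently}\quad
\tilde F\circ\lambda_\sigma=F,
\qquad\sigma\in\Omega. \tag{3}
$$

### A.2 Proof of Theorem 3.1

**Part (i).** Take two models with the same observed law. Merge $(u_s,\gamma_{st})$ into one main effect, and do the same with $(v_r,\delta_{rt})$. Each merged effect has a positive density and can be recoded in $[0,1]$. Let the variable $\eta$ of the pair $(s,r)$ have three coordinates, which generate $\alpha_{sr}$, $\nu_{sr}$ and $\varepsilon_{srt}$.

Apply Lemmas A.1 and A.2 with $\mathcal V=A\cup B\cup\{o\}$. Equation (3) holds for every baseline cell $(a,b,o)$. Regard $F_t$ and $\Pi$ as functions on $J^3$. By Assumption 4, $F_t$ is a function of the two merged main effects and $\Pi$.

*Step 1: the models agree at $t$ on each edge.* Fix $s\in a$ and $r\in b$. Let $\Pi_{sr}=\Pi\circ\theta_{ab}$ and $\tilde\Pi_{sr}=\tilde\Pi\circ\tilde\theta_{ab}$. The baseline identity (3) says that these two profiles agree after invertible changes of their three arguments. Those changes preserve null sets and depend measurably on $(x,y)$ alone. Therefore $(x,y,\Pi_{sr})$ and $(x,y,\tilde\Pi_{sr})$ generate the same $\sigma$-field $\mathcal A$, up to null sets.

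In the first model, the law of $Y_{srt}(\infty)$ given $(x,y,\alpha_{sr},\nu_{sr})$ is $F_t\circ\theta_{ab}$. This law is $\mathcal A$-measurable, so it is also the conditional law given $\mathcal A$ and $G_{sr}$. In the second model, the conditional law given $\mathcal A$ and $G_{sr}$ is likewise $\tilde F_t\circ\tilde\theta_{ab}$.

The models have the same $G_{sr}$, and they have the same outcome on $\{G_{sr}>t\}$. The two conditional laws therefore agree on that event. The set where they differ belongs to $\mathcal A$. If $ab$ is an edge, then $\Pr(G_{sr}>t\mid\mathcal A)>0$ almost surely, so this set is null. Hence

$$
\tilde F_t\circ\lambda_{ab}=F_t\qquad\text{for every edge } ab. \tag{4}
$$

*Step 2: extension along a path.* Let $a^*=a_0,b_1,a_1,\dots,a_{m-1},b_m=b^*$ be a path, and set

$$
\Lambda=\lambda_{a_0b_1}\lambda_{a_1b_1}^{-1}\lambda_{a_1b_2}\cdots\lambda_{a_{m-1}b_m}.
$$

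By (4), $\tilde F_t\circ\Lambda=F_t$.

Form the same alternating product of the baseline triples $\lambda_{(a,b,o)}$. Its second and third coordinates telescope, so it equals $(\Lambda,\lambda_{a^*o},\lambda_{b^*o})$. By (3), composing $\tilde F$ with this product gives $F$. Composing $\tilde F$ with $\lambda_{(a^*,b^*,o)}$ also gives $F$. Consequently

$$
(k,1,1)\in H,\qquad\text{where } k=\lambda_{a^*b^*}^{-1}\Lambda .
$$

Since this triple lies in $\mathcal T$, the node maps of $k$ are identities. Since it preserves $F$, Fubini's theorem gives $\Pi\circ k=\Pi$. Assumption 4 then gives $F_t\circ k=F_t$. Thus

$$
\tilde F_t\circ\lambda_{a^*b^*}=\tilde F_t\circ\Lambda\circ k^{-1}=F_t .
$$

For the target pair, the two models now give $Y_{srt}(\infty)$ the same conditional law given $\mathcal A$ and $G_{sr}$. They therefore give $(Y_{srt}(\infty),G_{sr})$ the same law.

**Part (ii).** Let all shocks $\gamma,\delta$ be independent and take values in $\mathbb Z/2$. Each equals zero with probability $(1+\rho)/2$, where $0<\rho<1$. Let the untreated outcome be $\mathbf 1\{\gamma+\delta=0\}$ in every period, and let treated outcomes be zero.

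To form the second model, add one to the period-$t$ shocks of every cohort in the component of $a^*$. On each edge, either both shocks change or neither does. No observed outcome changes. For $(a^*,b^*)$, the counterfactual mean changes from $(1+\rho^2)/2$ to $(1-\rho^2)/2$.

**Part (iii).** We have

$$
X_{(a,b,t)}-X_{(a,b,o)}=(\mathbf e_{at}-\mathbf e_{ao})+(\mathbf e_{bt}-\mathbf e_{bo}).
$$

The alternating sum of these differences along a path equals $X_{(a^*,b^*,t)}-X_{(a^*,b^*,o)}$. The target row is therefore in the span of the untreated rows.

If there is no path, consider the linear functional equal to $1$ on $\mathbf e_{at}$ and $-1$ on $\mathbf e_{bt}$ for cohorts in the component of $a^*$, and zero on the other coordinates. It vanishes on all untreated rows and equals one on the target row. ∎

### A.3 A lemma on subgroups of a threefold product

Call the pairs $ab$, $ac$ and $bc$ pairs of type 1, 2 and 3. The proof below uses the commuting kernels of a threefold subdirect product, a structure studied by Bridson and Miller (2009) and Neuen and Schweitzer (2016).

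**Lemma A.3.** *Let $H$ be any subgroup of a product of groups $L_1\times L_2\times L_3$. Give each pair $e$ of type $i$ a label $\lambda_e\in L_i$. If $\lambda_\sigma\in H$ for all $\sigma\in\Omega$ and (2) holds, then $\lambda_{\sigma^*}\in H$.*

*Proof.* Assume $\sigma^*\notin\Omega$. By (2), there are integers $n_\sigma$, supported on $\Omega\cup\{\sigma^*\}$, such that

$$
n_{\sigma^*}=1,\qquad \sum_{\sigma\supset e}n_\sigma=0\quad\text{for every pair } e. \tag{5}
$$

Call two cells *$i$-adjacent* if they share their pair of type $i$. Restricting $n$ to the connected component of $\sigma^*$ in its support preserves (5). Let $\Sigma$ be this component with $\sigma^*$ removed. By (5), the type-$j$ pair $e_j$ of $\sigma^*$ belongs to some cell $\sigma_j\in\Sigma$. Below, $\{i,j,l\}=\{1,2,3\}$.

*Step 1: $\sigma_j$ and $\sigma_l$ are joined within $\Sigma$ by $j$- and $l$-adjacencies.* The pairs $e_j$ and $e_l$ share one cohort or era. Form a bipartite graph whose vertices are the pairs of types $j$ and $l$ containing it. Its edges are the cells of $\Sigma\cup\{\sigma^*\}$ containing it.

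Suppose $\sigma^*$ were a bridge in this graph. Sum (5) over the vertices on one side of the bridge, with a plus sign for type $j$ and a minus sign for type $l$. This gives $n_{\sigma^*}=0$, a contradiction. So a path joins $e_j$ to $e_l$ without using $\sigma^*$, which proves the claim. It follows that $\Sigma$ is connected.

*Step 2: reductions.* Fix $\sigma_0\in\Sigma$. Multiply every label of type $i$ on the left by the inverse of the $i$th coordinate of $\lambda_{\sigma_0}$. This changes neither the hypothesis nor the conclusion, and it makes $\lambda_{\sigma_0}=1$.

Replace $H$ by the subgroup generated by $\{\lambda_\sigma:\sigma\in\Sigma\}$. Replace $L_i$ by the projection $\pi_i(H)$, which still contains the label of $e_i$.

Let $N_i$ consist of the elements of $L_i$ that give a member of $H$ when the other two coordinates are trivial. Each $N_i$ is normal in $L_i$, and $N_1\times N_2\times N_3\subseteq H$. We may pass to the quotient by this product. After doing so, any element of $H$ with two trivial coordinates is trivial.

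Let $K_i$ be the kernel of $\pi_i$ on $H$. These normal subgroups intersect pairwise trivially, so elements of different $K_i$ commute. If $\sigma,\sigma'\in\Sigma$ are $i$-adjacent, then $\lambda_\sigma^{-1}\lambda_{\sigma'}\in K_i$. Since $\Sigma$ is connected and $\lambda_{\sigma_0}=1$, we obtain $H=K_1K_2K_3$.

The subgroup $Z_i=K_i\cap K_jK_l$ commutes with all three kernels, so it is central in $H$. Hence $Z=Z_1Z_2Z_3$ is abelian.

*Step 3: removing the noncommuting part.* Every coset of $K_jK_l$ in $H$ meets $K_i$. Choose one representative in $K_i$ for each coset. For $\sigma\in\Sigma$, let $k_i(\sigma)$ be the representative of the coset of $\lambda_\sigma$, and put

$$
k(\sigma)=k_1(\sigma)k_2(\sigma)k_3(\sigma)\in H.
$$

Write $\lambda_\sigma=h_1h_2h_3$ with $h_i\in K_i$. Then $k_i(\sigma)^{-1}h_i\in Z_i$, and therefore

$$
k(\sigma)^{-1}\lambda_\sigma\in Z,\qquad\sigma\in\Sigma. \tag{6}
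$$

The element $k_i(\sigma)$ does not change across a $j$- or $l$-adjacency. By Step 1, we can define

$$
k_i(\sigma^*)=k_i(\sigma_j)=k_i(\sigma_l),\qquad k(\sigma^*)=k_1(\sigma^*)k_2(\sigma^*)k_3(\sigma^*)\in H.
$$

The factor $k_j(\sigma)$ has trivial $j$th coordinate, and the other two factors do not change across a $j$-adjacency. Thus, on all of $\Sigma\cup\{\sigma^*\}$, the $j$th coordinate of $k(\sigma)^{-1}\lambda_\sigma$ depends only on the type-$j$ pair $e$ of $\sigma$. Call it $d_e$. Every such pair occurs in $\Sigma$, so $d_e\in\pi_j(Z)$ by (6).

*Step 4: the integer relation.* The group $\pi_1(Z)\times\pi_2(Z)\times\pi_3(Z)$ is abelian. Applying (5) to the elements $d_e$ gives

$$
k(\sigma^*)^{-1}\lambda_{\sigma^*}
=\prod_{\sigma\in\Sigma}\big(k(\sigma)^{-1}\lambda_\sigma\big)^{-n_\sigma}\in Z .
$$

Since $k(\sigma^*)\in H$ and $Z\subseteq H$, it follows that $\lambda_{\sigma^*}\in H$. ∎

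### A.4 Proof of Theorem 3.2

**Sufficiency.** Couple two observationally equivalent models as in Section A.1, and fix $\sigma_0\in\Omega$. By (3), $\lambda_{\sigma_0}^{-1}\lambda_\sigma\in H$ for every $\sigma\in\Omega$.

Apply Lemma A.3 after multiplying each label on the left by the corresponding coordinate of $\lambda_{\sigma_0}^{-1}$. This gives $\lambda_{\sigma_0}^{-1}\lambda_{\sigma^*}\in H$, so $\tilde F\circ\lambda_{\sigma^*}=F$. Thus (3) also holds for $\sigma^*$.

Given all the $\zeta$ variables of single members and pairs, outcomes are independent in each model. Their conditional laws agree throughout $\Omega\cup\{\sigma^*\}$. Their joint laws therefore agree.

**Necessity.** Suppose (2) fails. Then $X_{\sigma^*}$ is nonzero in the quotient of the integer lattice by the subgroup generated by the untreated rows. This quotient is a finitely generated abelian group, so some homomorphism to a finite cyclic group $\mathbb Z/m$ is nonzero on $X_{\sigma^*}$. We obtain shifts $d_e\in\mathbb Z/m$ whose sum over the three pairs of a cell is zero on $\Omega$ and nonzero at $\sigma^*$.

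Let the pair effects take values in $\mathbb Z/m$, encoded by $m$ equal subintervals of $[0,1]$. In the first model, each is set to zero with probability $\rho$ and is otherwise drawn uniformly. Let

$$
f=\mathbf 1\{\alpha+\gamma+\delta=0\}.
$$

In the second model, add $d_e$ to every effect belonging to the pair $e$. No outcome in $\Omega$ changes. In $\sigma^*$, the mean changes from $\rho^3+(1-\rho^3)/m$ to $(1-\rho^3)/m$. The pair densities take the values $1-\rho$ and $1+(m-1)\rho$, which lie in $[1/\kappa,\kappa]$ for small $\rho>0$. ∎

### A.5 Proof of Theorem 3.3

The first step follows the exchangeable-array approach to hypergraph limits (Austin 2008).

*Step 1: compactness.* Every sequence in $\mathcal M_\kappa$ has a subsequence along which the expectations of all monomials in untreated outcomes converge to those of a model in $\mathcal M_\kappa$.

To prove this, form a reference array for each model, indexed by $\mathbb N^3$, using independent *uniform* latent variables. At $(s,r,t)$, record the value of $f$ and the values of all the densities $p_a,\dots,p_{bc}$ at those variables. The entries lie in a fixed compact set. Along a subsequence, the arrays converge in distribution.

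The limit is separately exchangeable, and subarrays with disjoint indices in all three coordinates are independent. Apply the Aldous–Hoover theorem. The independence implies that the conditional law given $\zeta_\varnothing$ is almost surely constant, so we may fix $\zeta_\varnothing$.

Each density component is constant in the indices on which it did not originally depend. As in Lemma A.1, it is therefore a function of only the appropriate variables, such as $p_a(x)$ or $p_{ab}(\xi\mid x,y)$. The bounds and the identities $\int p_a=1$ pass to the limit.

For the conditional densities, put $D(x,y)=\int p_{ab}(\xi\mid x,y)\,d\xi-1$. The expected product of $p_{ab}-1$ over a $2\times2$ rectangle is zero along the sequence. It is therefore zero in the limit, where it equals

$$
\iint\Big(\int D(x,y)D(x',y)\,dy\Big)^2dx\,dx'.
$$

Hence $D=0$. The same argument applies to the other pairs, so the limit defines a model in $\mathcal M_\kappa$.

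The expectation of a monomial under a model is its expectation in the reference array after multiplication by the densities of the members and pairs it uses. This is a bounded continuous function of the array, so all these expectations converge.

*Step 2: a uniform modulus.* Define

$$
\Delta(\epsilon)=\sup\{|\mu(M)-\mu(M')|:M,M'\in\mathcal M_\kappa,\ d(m(M),m(M'))\le\epsilon\}.
$$

Under (2), $\Delta(\epsilon)\to0$ as $\epsilon\to0$. Otherwise, Step 1 would give two models with the same observed moments and different values of $\mu$. Moments determine the law of bounded outcomes, so this would contradict Theorem 3.2.

*Step 3: sampling error.* Disjoint copies of a monomial are independent and lie in $[0,1]$. Thus $\mathbb E(\hat m_j-m_j)^2\le q_j/n$, which also holds when $n<q_j$. Summing gives

$$
\mathbb E_M\,d(\hat m,m(M))\le n^{-1/2}.
$$

Markov's inequality proves coverage. By the triangle inequality, the length of $\mathcal I_n$ is at most $\Delta(2/(\beta\sqrt n))$.

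Also, $d(m(\hat M),m(M))\le 2d(\hat m,m(M))+n^{-1/2}$. A second application of Markov's inequality gives

$$
\sup_M\mathbb E_M|\hat\mu-\mu(M)|\le\Delta(3n^{-1/4})+n^{-1/4}\to0 .
$$

If (2) fails, the two models in Section A.4 rule out consistency.

*Step 4: a single study period.* Use two eras, the baseline and the era of $t$, and consider monomials that use no period other than $t$ from the second era. Because $w$ is absent, copies that share only $t$ are independent. Step 3 therefore still applies.

For any such monomial $P$, including those that involve the target cell, let $P'$ be a copy sharing only $t$. The identity $\mathbb E[PP']=(\mathbb EP)^2$ passes to the limits in Step 1. It says that $\mathbb E[P\mid w_t]$ is almost surely constant in each limit model.

There are countably many monomials. Fixing a typical value of $w_t$ therefore gives a model with the same moments that satisfies Assumptions 3 and 4. Theorem 3.1(i) now replaces Theorem 3.2 in Step 2. If the cohorts are not connected, the example in the proof of Theorem 3.1(ii), with small $\rho$, rules out consistency. ∎
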